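\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\ord}{\operatorname{ord}}
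\newcommand{\wt}{\operatorname{wt}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Faithful tropicalizations of essential skeletons]
{An asymptotically sharp bound for faithful tropicalizations of essential skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T20 (Primary); 14C20, 14G22, 14J32 (Secondary)}
\keywords{essential skeleton, faithful tropicalization, Calabi--Yau variety,
Fujita's conjecture, positivity of direct images, Berkovich space}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ over a complete discretely valued field of residue characteristic zero, and let $L$ be an ample basepoint free divisor on $X$. We prove that sections of $aK_X+bL$ faithfully tropicalize the essential skeleton of $X$ whenever $a\geq n+2$ and $b\geq (n+1)(n+4)/2$. Nothing is assumed about models of $X$ or of $L$. This gives a tropical Lefschetz theorem for all Calabi--Yau varieties, and we show that its optimal exponent lies between $(n+1)(n+2)/2$ and $(n+1)(n+4)/2$. We also show that if $a<n/2$, then no uniform value of $b$ suffices. In particular, the tropical analogue of Fujita's very ampleness conjecture fails for threefolds, with any bound. The proof rests on (1)~a positivity theorem for the valuations of Jacobian forms and (2)~a tower of pencils on each essential component of a degeneration. The counterexamples come from alternating monodromy.
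\end{abstract}

\maketitle

\section{Introduction}

How positive must a divisor be before its sections embed a variety? On an abelian variety, three times an ample divisor is enough, by the theorem of Lefschetz. On a smooth projective variety $X$ of dimension $n$ in characteristic zero, Fujita's conjecture predicts that $K_X+(n+2)L$ is very ample for every ample divisor $L$. This is a classical fact when $L$ is also basepoint free (see \cite[\S1.8]{La}).

Over a nonarchimedean field there is a parallel question, in which the variety is replaced by a skeleton of its analytification and projective space by tropical projective space. Kawaguchi and Yamaki began its effective study. They found bounds for curves \cite{KY2}, for abelian varieties \cite{KY3}, and for varieties that have a regular strictly semistable model on which $L$ extends to an ample line bundle \cite{KY1}.

In this paper we treat the essential skeleton of an arbitrary smooth projective variety in residue characteristic zero. The answer differs from the classical one: the multiple of $L$ that is needed grows like $n^2/2$.

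\subsection{Main results and ideas of proofs}

Let $K$ be a complete discretely valued field with valuation ring $R$, uniformizer $t$, and residue field $\kappa$ of characteristic zero. Let $X$ be a smooth, projective, geometrically connected variety over $K$ of dimension $n\geq 1$.

\subsubsection{Faithful tropicalizations}

The \emph{essential skeleton} $\Sk(X)\subseteq X^{\mathrm{an}}$ of Kontsevich--Soibelman \cite{KS} and Musta\c{t}\u{a}--Nicaise \cite{MN} is a compact polyhedral set with an integral structure. It depends only on $X$, and its points are valuations of $K(X)$. For an abelian variety it recovers the canonical skeleton \cite{HN}, and for a maximally degenerate Calabi--Yau variety it is the base of the nonarchimedean SYZ fibration.

Nonzero sections $\sigma_0,\ldots,\sigma_m$ of a divisor $M$ define a map
\begin{equation}\label{eq:trop}
\varphi\colon \Sk(X)\to\TT\PP^m,\qquad
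v\mapsto \bigl(0:v(\sigma_1/\sigma_0):\cdots:v(\sigma_m/\sigma_0)\bigr).
\end{equation}
In the terminology of \cite{KY3}, $M$ admits a \emph{rational faithful tropicalization} of $\Sk(X)$ if some such $\varphi$ is injective and preserves the integral structures. The word ``rational'' is dropped if the sections can also be taken without common zeros. We set
\[
b(n):=\frac{(n+1)(n+4)}{2}.
\]

\begin{Theorem}[see Theorem~\ref{thm:main}]\label{thm:intro:main}
Let $L$ be an ample basepoint free divisor on $X$. If $a\geq n+2$ and $b\geq b(n)$, then $aK_X+bL$ admits a rational faithful tropicalization of $\Sk(X)$. If in addition $K_X$ is nef, then it admits a faithful tropicalization.
\end{Theorem}

Combined with effective basepoint freeness, this gives polynomial bounds for arbitrary ample divisors. For instance, by Han's bound \cite{Han}, if $K_X\equiv 0$ and $L$ is ample, then $mL$ admits a faithful tropicalization for all $m\geq(2n+1)b(n)$. A similar cubic bound holds for $mK_X$ when $K_X$ is ample (Corollary~\ref{cor:ample}).

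\subsubsection{Sharpness}

Neither the quadratic term nor the linearly growing multiple of $K_X$ can be avoided.

\begin{Theorem}\label{thm:intro:lower}
In each of the following cases, no choice of sections of the indicated divisor makes the map \eqref{eq:trop} injective.
\begin{enumerate}
\item For $n\geq1$: the divisor $mL$, for all $m<(n+1)(n+2)/2$, on a suitable Calabi--Yau hypersurface $X\subseteq\PP^{n+1}$ over $\QQ(\!(t)\!)$ with hyperplane class $L$.
\item For $n\geq2$: the divisor $mK_X$, for all $m<n(n+1)/2$, on a suitable $n$-fold $X$ over $\CC(\!(t)\!)$ with $K_X$ ample and basepoint free.
\item For given integers $n\geq3$, $1\leq a<n/2$, and $b$: the divisor $aK_X+bL$ on a suitable $n$-fold $X$ over $\CC(\!(t)\!)$ with $K_X$ and $L$ ample and basepoint free.
\end{enumerate}
\end{Theorem}

By (3), there is no $m$ such that $K_X+mL$ faithfully tropicalizes the essential skeleton of every polarized threefold. Thus the hypothesis on models in \cite{KY1} cannot be removed at the price of a larger bound.

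Let $\tau(n)$ be the least integer such that $mL$ admits a faithful tropicalization of $\Sk(X)$ for all $m\geq\tau(n)$, all $K$, all $n$-folds $X$ with $K_X\equiv0$, and all ample basepoint free $L$. Theorem~\ref{thm:main} and Theorem~\ref{thm:intro:lower}~(1) determine it asymptotically.

\begin{Corollary}\label{cor:tau}
For every $n\geq1$, we have
\[
\frac{(n+1)(n+2)}{2}\leq\tau(n)\leq\frac{(n+1)(n+4)}{2}.
\]
\end{Corollary}

\begin{Remark}
We do not determine $\tau(n)$ exactly. Its lower bound uses a residue field that is not algebraically closed, and our examples over $\CC(\!(t)\!)$ are of general type. For ample divisors with base points, a gap remains between the quadratic lower bound and the cubic upper bound. The proofs do not apply in positive residue characteristic.
\end{Remark}

\subsubsection{Jacobian forms and pencils}

One would like to produce sections on a component $E$ of the special fiber of a model and lift them by a vanishing theorem. The obstacle is that the useful extensions of $L$ to a model are $\QQ$-divisors with uncontrolled denominators. Their degrees on subvarieties of $E$ have no evident lower bound. We obtain the missing bound from differential forms.

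Choose a finite morphism $(1:f_1:\cdots:f_n)\colon X\to\PP^n$ from $|L|$, and put $\beta_i:=df_1\wedge\cdots\wedge df_i$. The reductions of the $f_i$ along $E$ may well be algebraically dependent. If we subtract from each $f_i$ a suitable algebraic function of $f_1,\ldots,f_{i-1}$ and rescale, we get functions $z_i$ with independent reductions. We have no control on the degrees of these algebraic functions, but subtracting them does not change $\beta_i$.

The first key step is Theorem~\ref{thm:jacobian}. It says that at a divisorial point of the essential skeleton, the function $v\mapsto v(\beta_i)$ is touched from below by the tropicalization of a $\QQ$-linear system of class arbitrarily close to $K_X+(i+1)L$. This class is the relative canonical class of $X\dashrightarrow\PP^i$, and the theorem is a valuative form of its positivity.

In the second step we compare these systems along the directions that leave the point. We find that $K_X+(i+1)L$ supplies the pencil $z_i$ on the general fiber of $(z_1,\ldots,z_{i-1})$ in $E$. Cutting $E$ down to points by these pencils costs $\sum_{i=1}^n(K_X+(i+1)L)$, which is the source of the quadratic term. One more copy of $K_X+(n+1)L$ then gives both injectivity and unimodularity.

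The lower bounds come from an elementary fact: a monomial in $r$ variables of degree less than $\binom r2$ has two equal exponents. Its orbit under the alternating group is therefore its orbit under the symmetric group. When $r$ branches of a special fiber are permuted with alternating monodromy, sections of low degree cannot tell a point of the skeleton from its mirror image.

\subsection{Related works}

Faithful tropicalizations by rational functions were constructed for curves by Baker--Payne--Rabinoff \cite{BPR} and in all dimensions by Gubler--Rabinoff--Werner \cite{GRW}, without bounds on degrees. The works closest to ours are those of Kawaguchi--Yamaki. Under their hypothesis on models, they show in \cite{KY1} that $K_X+mL$ faithfully tropicalizes the skeleton of the model once $m$ reaches the bound in Fujita's freeness problem. In \cite{KY3}, which was our starting point, they obtain the exponent $\max\{3,2(n-1)!\}$ for abelian varieties in any residue characteristic, using theta functions. They treat Kummer quartic surfaces in \cite{KY4}. For Calabi--Yau varieties, Blum--Liu \cite{BL} construct valuatively independent bases, which play the role of theta functions and enter Li's work on the metric SYZ conjecture \cite{Li}. Our question is the complementary one of the degree in which sections embed the skeleton.

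Several of our tools are borrowed. The order of a differential form in \S\ref{subsec:forms} is Temkin's K\"ahler seminorm \cite{Te2}, written additively. Theorem~\ref{thm:jacobian} is modeled on the positivity theorems of Viehweg \cite{Vi}, Berndtsson--P\u{a}un \cite{BP}, and Campana--P\u{a}un \cite{CP}. Its proof adapts Viehweg's fiber product trick and his bootstrapping argument for pluricanonical sheaves, and it ends with the approximation by multiplier ideals of \cite{DEL,BFJ}. Lemma~\ref{lem:flag} uses the familiar method of cutting down log canonical centers, as in \cite{AS}. The number $\binom r2$ is known in invariant theory as the degree of the Vandermonde determinant and as G\"obel's bound \cite{Go}.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes the language. Section~\ref{sec:main} states the main results and reduces them to a statement on divisorial points. The two key steps occupy Sections~\ref{sec:jacobian} and~\ref{sec:pencils}, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:lower}, which depends only on Section~\ref{sec:prelim}, proves Theorem~\ref{thm:intro:lower}.

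\section{Differential forms, skeletons, and potentials}\label{sec:prelim}

\subsection{Models and valuations}

A \emph{function field} is a finitely generated extension $F$ of $K$. A \emph{model} of $F$ is a regular integral scheme $\sX$, projective and flat over $R$, with function field $F$, whose special fiber has simple normal crossing (snc) support. It is a model of $X$ if its generic fiber is $X$. We use resolution of singularities freely \cite{Te1}. Positivity of divisors on a model is understood relative to $\Spec R$.

Let $\Val(F)$ be the set of valuations $u=c\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on some model of $F$. We write $\OO_u$ for the valuation ring and $\kappa(u)$ for the residue field. We call $u$ \emph{vertical} if $u(t)>0$, \emph{horizontal} if $u(t)=0$, and a \emph{divisorial point} if $u(t)=1$. The set of divisorial points of $K(X)$ is denoted by $\Xdiv$. Any finitely many of them appear on one model of $X$.

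Suppose that $F/K$ has transcendence degree $n$. Then $\kappa(u)$ has transcendence degree $n$ over $\kappa$ if $u$ is vertical, and $n-1$ over $K$ if $u$ is horizontal. By a theorem of Zariski \cite[Lemma~2.45]{KM}, this characterizes the elements of $\Val(F)$ among the nontrivial discrete $\QQ$-valued valuations that are nonnegative on $R$. Hence every extension of $u$ to a finite extension of $F$ is again of this kind. By Abhyankar's inequality, so is the restriction of $u$ to a function subfield, unless it is trivial.

\subsection{Orders of differential forms}\label{subsec:forms}

For $u\in\Val(F)$, let $\Omega_u\subseteq\Omega_{F/K}$ be the $\OO_u$-module generated by the forms $d\log g$ with $g\in F^\times$. Let $\varpi$ be a uniformizer of $\OO_u$.

\begin{Lemma}\label{lem:basis}
Let $g_1,g_2,\ldots$ be units of $\OO_u$ whose residues form a transcendence basis of $\kappa(u)$, over $\kappa$ in the vertical case and over $K$ in the horizontal case. Then the $d\log g_j$, together with $d\log\varpi$ in the horizontal case, form a basis of $\Omega_u$.
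\end{Lemma}

\begin{proof}
The module $\Omega_u$ is generated by $d\log\varpi$ and the image of $\Omega_{\OO_u/R}$. The latter is generated by the $dg_j$ and by $d\varpi\in\varpi\Omega_u$. If $u$ is vertical, write $t=\varpi^eg$ with $g$ a unit. Then $d\log\varpi=-e^{-1}d\log g$ lies in that image. By Nakayama's lemma the $n$ listed forms generate $\Omega_u$, and they are independent because they span $\Omega_{F/K}$.
\end{proof}

For a nonzero element $\eta$ of an exterior power of $\Omega_{F/K}$, or of a tensor power of $\Omega^n_{F/K}$, let $u(\eta)$ be the least value of $u$ on the coefficients of $\eta$ with respect to a basis of $\Omega_u$.

Let $F'\subseteq F$ be a function subfield. By Lemma~\ref{lem:basis}, the order of a nonzero form of $F'$ is the same for $u$ and for $u|_{F'}$; it is zero if $u|_{F'}$ is trivial. If $\beta$ is a top form of $F'$ and $g_1,\ldots,g_d\in F^\times$, then
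\begin{equation}\label{eq:wedge}
u(\beta\wedge d\log g_1\wedge\cdots\wedge d\log g_d)\geq u(\beta).
\end{equation}
Equality holds if the $g_j$ are units whose residues are algebraically independent over $\kappa(u|_{F'})$.

For a nonzero top form $\eta$ and a model $\sX$, the divisor $\sum_E(\ord_E(\eta)-1)E$ is a canonical divisor $K_\sX$. Indeed, it differs by $\zero(t)$ from the divisor of $\eta$ as a rational section of $\omega_{\sX/R}$.

\subsection{Skeletons and faithful tropicalizations}\label{subsec:skeleton}

We refer to \cite{MN} for this subsection. Fix a model $\sX$ of $X$ in which all nonempty intersections of components of the special fiber are connected. Let $p$ be the generic point of such an intersection, and let $T_1,\ldots,T_r$ be local equations of the components through $p$. Then $t$ is a unit times $T^{\mathbf e}$ for some $\mathbf e\in\ZZ_{>0}^r$.

Each $\alpha\in\RR_{\geq0}^r$ with $\langle\alpha,\mathbf e\rangle=1$ defines a \emph{monomial point} $v_\alpha$, given on the completed local ring by
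\[
v_\alpha\Bigl(\sum c_\nu T^\nu\Bigr)=\min\{\langle\alpha,\nu\rangle\mid c_\nu\neq0\}.
\]
These simplices are the faces of a finite connected complex $\Sk(\sX)\subseteq X^{\mathrm{an}}$, whose rational points are divisorial. The integral structure on a face is given by the lattice of slopes
\[
\Lambda:=\ZZ^r/(\QQ\mathbf e\cap\ZZ^r).
\]

For a nonzero $\omega\in H^0(X,qK_X)$ with $q\geq 1$, the function $v\mapsto v(\omega)$ on $\Xdiv$ is the weight function of \cite{MN}, up to an additive constant. It attains its minimum. The points where it does so are the rational points of a union $\Sk(X,\omega)$ of faces of $\Sk(\sX)$ \cite[Theorem~4.7.5]{MN}. The essential skeleton is $\Sk(X):=\bigcup_\omega\Sk(X,\omega)$. Neither it nor its piecewise integral affine structure depends on $\sX$.

We call $\omega$ \emph{normalized} if the minimum is $0$. This can be arranged, without changing $\Sk(X,\omega)$, by raising $\omega$ to a power and multiplying by a power of $t$.

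\begin{Definition}
The map $\varphi$ in \eqref{eq:trop} is \emph{unimodular} if every face of $\Sk(X)$ is a finite union of rational polytopes of the same dimension, on each of which the functions $v(\sigma_j/\sigma_0)$ are affine with slopes generating $\Lambda$. It is \emph{faithful} if it is unimodular and injective.
\end{Definition}

Since $\Sk(X)$ is compact, a faithful $\varphi$ is a homeomorphism onto its image.

\subsection{Potentials}

We record semiample $\QQ$-divisors on all models at once as functions on valuations. For a finite nonempty set $G\subseteq F^\times$, put $u(G):=\min_{g\in G}u(g)$.

\begin{Definition}
A \emph{potential} on $F$ is a function $\phi\colon\Val(F)\to\QQ$ of the form $\phi(u)=u(G)/k$ with $k\in\ZZ_{>0}$. It is \emph{big} if $F$ is algebraic over the field generated over $K$ by the ratios of elements of $G$.
\end{Definition}

Potentials are stable under sums, minima, nonnegative rational multiples, and addition of $u\mapsto c\,u(g)$ for $c\in\QQ$ and $g\in F^\times$. We abbreviate $u\mapsto\phi(u)+c\,u(t)$ to $\phi+c$. A potential extends to any larger function field by the same formula.

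On a model $\sX$ of $F$, put
\[
P_\phi:=-\sum_E\phi(\ord_E)E.
\]
When $F=K(X)$, the same sum over the prime divisors of $X$ is denoted by $P_{\phi,X}$. We say that $\sX$ is \emph{adapted} to $\phi$ if $G$ generates an invertible fractional ideal and $P_\phi$ together with the special fiber has snc support. Then $P_\phi$ is semiample, it is big if $\phi$ is, and $\phi(u)=-u(P_\phi)$ for all $u$. Since $(\sX,\lceil P_\phi\rceil-P_\phi)$ is klt, we have
\begin{equation}\label{eq:adjoint}
H^0(\sX,K_\sX+\lceil P_\phi\rceil)
=\{\eta\in\Omega^n_{F/K}\mid u(\eta)>\phi(u)\text{ for all }u\in\Val(F)\}.
\end{equation}

We use the following case of the Kawamata--Viehweg vanishing theorem.

\begin{Theorem}[{\cite[Theorem~A]{Mu}}]\label{thm:KV}
Let $\sX$ be adapted to a big potential $\phi$, let $\mathscr N$ be a nef divisor on $\sX$, and let $\pi$ be a surjective morphism from $\sX$ to a model or to $\Spec R$. Then $R^j\pi_*\OO_\sX(K_\sX+\lceil P_\phi\rceil+\mathscr N)=0$ for $j>0$.
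\end{Theorem}

\begin{Lemma}\label{lem:ample}
Let $D$ be an ample $\QQ$-divisor on $X$ and let $S\subseteq\Xdiv$ be finite. Then there are a model of $X$ on which all points of $S$ appear, and an ample $\QQ$-divisor $\sD$ on it extending $D$. The function $\rho(u):=-u(\sD)$ is a big potential with $P_{\rho,X}=D$.
\end{Lemma}

\begin{proof}
Embed $X$ by a multiple of $D$ and take its closure over $R$. Blow up an ideal cosupported in the special fiber to get a model on which $S$ appears. Then subtract a small multiple of the exceptional divisor from the pullback of the polarization.
\end{proof}

\section{Faithful tropicalization of the essential skeleton}\label{sec:main}

\subsection{Main results}

\begin{Theorem}\label{thm:main}
Let $L$ be an ample basepoint free divisor and $N$ a nef divisor on $X$. Let $a\geq n+2$ and $b\geq b(n)$ be integers, and put $M:=aK_X+bL+N$. Assume that $\Sk(X)\neq\emptyset$. Then $M$ admits a rational faithful tropicalization of $\Sk(X)$. If $M$ is basepoint free, which holds when $K_X$ is nef, then $M$ admits a faithful tropicalization.
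\end{Theorem}

\begin{Corollary}\label{cor:ample}
Assume that $\Sk(X)\neq\emptyset$. Let $L$ be any ample divisor on $X$, and let $f$ be a positive integer such that $K_X+fL$ is ample and basepoint free.
\begin{enumerate}
\item If $a\geq n+2+b(n)$ and $b\geq fb(n)$, then $aK_X+bL$ admits a rational faithful tropicalization of $\Sk(X)$.
\item If $K_X\equiv0$ and $m\geq fb(n)$, then $mL$ admits a faithful tropicalization of $\Sk(X)$.
\item If $L=K_X$ and $m\geq n+2+(f+1)b(n)$, then $mK_X$ admits a faithful tropicalization of $\Sk(X)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $K_X+fL$ in place of $L$. The surplus multiples of $L$ go into $N$, and in (2) so does a negative multiple of $K_X$.
\end{proof}

One can take $f=\binom{n+1}2+2$ by Angehrn--Siu \cite{AS}, and $f=2n+1$ by the preprint \cite{Han}. The proof of Fujita's freeness conjecture announced in \cite{OA} gives $f=n+2$. Theorem~\ref{thm:main} uses none of these results.

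\subsection{Reduction to divisorial points}\label{subsec:reduction}

From now on $F=K(X)$. Let $x\in\Xdiv$ have value group $\frac1e\ZZ$. Put $F_e:=F(t^{1/e})$ and fix an extension $x'$ of $x$ to $F_e$. The field $F_e$ is obtained by adjoining a root of a unit of $\OO_x$, so $t^{1/e}$ is a uniformizer for $x'$. For $g\in F_e^\times$, let $[g]\in\kappa(x')^\times$ be the residue of $t^{-x'(g)}g$.

The following statement is proved in Section~\ref{sec:proof}.

\begin{Theorem}\label{thm:div}
Let $M$ be as in Theorem~\ref{thm:main}, and let $x\in\Sk(X)$ be divisorial.
\begin{enumerate}
\item For every divisorial point $y\neq x$ of $\Sk(X)$, there are nonzero $\sigma,\sigma'\in H^0(X,M)$ with $x(\sigma/\sigma')\neq y(\sigma/\sigma')$.
\item The elements $[\sigma/\sigma']$, for nonzero $\sigma,\sigma'\in H^0(X,M)$, generate the field $\kappa(x')$ over $\kappa$.
\end{enumerate}
\end{Theorem}

To pass to finitely many sections we use the next lemma; compare \cite[\S3]{Li}.

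\begin{Lemma}\label{lem:finite}
Fix a nonzero $\sigma_0\in H^0(X,M)$. Up to additive constants, there are only finitely many functions $v\mapsto v(\sigma/\sigma_0)$ on $\Sk(\sX)$ with $0\neq\sigma\in H^0(X,M)$.
\end{Lemma}

\begin{proof}
After multiplying all sections by a fixed section of a sufficiently ample divisor, we may assume that $M$ extends to a very ample line bundle $\mathscr M$ on $\sX$. We use $\mathscr M$ to define $v(\sigma)$. For a large integer $C$, the function $-\min\{v(\sigma),C\}$ is a $c_1(\mathscr M)$-psh model function that equals $-v(\sigma)$ on $\Sk(\sX)$. By \cite[Theorem~6.1]{BFJ}, such functions are uniformly Lipschitz on each face. Since $\Sk(\sX)$ is connected, multiplying each $\sigma$ by a power of $t$ makes the functions $v(\sigma)$ uniformly bounded as well. Their affine pieces have the form $\langle\alpha,\nu\rangle$ with $\nu\in\ZZ^r$, so only finitely many $\nu$ occur.
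\end{proof}

\begin{proof}[Theorem~\ref{thm:div} implies Theorem~\ref{thm:main}]
By Theorem~\ref{thm:div}~(2), $M$ has a nonzero section $\sigma_0$. Choose $\sigma_1,\ldots,\sigma_m$ representing all the functions in Lemma~\ref{lem:finite}, and let $\varphi$ be the resulting map. It is affine, with rational coefficients, on the cells of a rational subdivision of $\Sk(X)$.

For two cells, the pairs of points with the same image form a rational polytope. So if $\varphi$ were not injective, it would identify two distinct rational points. This contradicts Theorem~\ref{thm:div}~(1).

For unimodularity, take a face, with $p$, $T_j$, $\mathbf e$, and $\Lambda$ as in \S\ref{subsec:skeleton}, and a cell of the same dimension in it. Let $\Lambda'\subseteq\Lambda$ be generated by the slopes of $\varphi$ on this cell. Trivialize an extension of $M$ near $p$. Choose a rational interior point $x$ of the cell near which $v(\sigma_0)$ is affine. Then $v(\sigma)$ is affine near $x$ for every $\sigma\neq0$, so the expansion of $\sigma$ at $p$ has a unique term of least $x$-value. Hence each $[\sigma/\sigma']$ has the form $c[T]^\nu$, where $c\in\kappa(p)^\times$ and the class of $\nu$ lies in $\Lambda'$.

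Write $t=gT^{\mathbf e}$, and consider the homomorphism
\[
\kappa(p)[T_1^{\pm1},\ldots,T_r^{\pm1}]/(g(p)T^{\mathbf e}-1)\to\kappa(x'),
\qquad T_j\mapsto[T_j].
\]
The source is $\Lambda$-graded of dimension $r-1$. By Theorem~\ref{thm:div}~(2), the image has fraction field $\kappa(x')$, which has transcendence degree $r-1$ over $\kappa(p)$. Thus the kernel is a minimal prime. It is homogeneous because $\Lambda$ is torsion-free, so the image is a $\Lambda$-graded domain. By Theorem~\ref{thm:div}~(2) again, $[T_j]h'=h$ for nonzero sums $h,h'$ of homogeneous elements with degrees in $\Lambda'$. Comparing degrees gives $\deg T_j\in\Lambda'$. Therefore $\Lambda'=\Lambda$.

Adding sections preserves faithfulness, which gives the assertion for basepoint free $M$. If $K_X$ is nef, then $M-K_X-nL$ is ample, and $M$ is basepoint free by Kodaira vanishing and Castelnuovo--Mumford regularity.
\end{proof}

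\section{Positivity of Jacobian forms}\label{sec:jacobian}

\subsection{Statement}

Choose $s_0,\ldots,s_n\in H^0(X,L)$ without common zeros. They define a finite morphism $X\to\PP^n_K$. Put
\[
H:=\zero(s_0),\qquad f_j:=s_j/s_0,\qquad
\beta_0:=1,\qquad \beta_i:=df_1\wedge\cdots\wedge df_i,
\]
and
\[
\ell(u):=-\min\{0,u(f_1),\ldots,u(f_n)\}.
\]
Then $\ell\geq0$, and $-\ell$ is a big potential. For a normalized $\omega\in H^0(X,qK_X)$, put
\[
\wt(u):=u(\omega)/q,\qquad \Delta:=\zero(\omega)/q.
\]
We have $\wt\geq0$ on vertical valuations and $\wt>0$ on horizontal ones. If $D$ is a prime divisor on $X$ and $u=\ord_D$, then $D$ has coefficient $\wt(u)-1$ in $\Delta$ and $\ell(u)$ in $H$.

\begin{Theorem}\label{thm:jacobian}
Let $S\subseteq\Xdiv$ be finite. There is an effective divisor $A$ on $X$ with the following property. For every normalized $\omega$, every $0\leq i\leq n$, and every rational $\eps>0$, there is a potential $\phi_i$ on $F$ such that
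\begin{enumerate}
\item[(i)] $P_{\phi_i,X}\leq\Delta+(i+1)H+\eps A$;
\item[(ii)] $\phi_i(v)\leq v(\beta_i)$ for all $v\in\Xdiv$;
\item[(iii)] $\phi_i(v)\geq v(\beta_i)-\wt(v)$ for all $v\in S$.
\end{enumerate}
\end{Theorem}

In particular, equality holds in (ii) at the points of $S\cap\Sk(X,\omega)$. For $i=0$ we take $\phi_0=0$. In the rest of this section we fix $i\geq1$ and write
\[
F':=K(f_1,\ldots,f_i),\qquad \beta:=\beta_i.
\]
We also fix a nonzero $\eta\in\Omega^n_{F/K}$.

\subsection{Fiber powers}

Let $F^{\otimes r}$ be the $r$-fold tensor power of $F$ over $F'$. Write $p_1,\ldots,p_r\colon F\to F^{\otimes r}$ for the inclusions and $\mult\colon F^{\otimes r}\to F$ for the multiplication. The total ring of fractions $\Phi$ of $F^{\otimes r}$ is a finite product of function fields. We apply the notions of Section~\ref{sec:prelim} to it factor by factor. Regarding $\eta/\beta$ as a top form of $F/F'$, we obtain a top form
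\[
\eta_r:=\beta\wedge p_1(\eta/\beta)\wedge\cdots\wedge p_r(\eta/\beta)
\]
of $\Phi$.

\begin{Lemma}\label{lem:power}
\begin{enumerate}
\item Let $\tilde u\in\Val(\Phi)$ be nontrivial on $F'$, and put $u_j:=\tilde u\circ p_j$. Then
\[
\tilde u(\eta_r)-\tilde u(\beta)\geq\sum_{j=1}^r\bigl(u_j(\eta)-u_j(\beta)\bigr).
\]
\item Let $u\in\Val(F)$ be nontrivial on $F'$, and let $h\in F^{\otimes r}$. Then there is a $\tilde u\in\Val(\Phi)$ such that $u_j=u$ for all $j$, equality holds in \textup{(1)}, and $\tilde u(h)\leq u(\mult(h))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $d:=n-i$. For each $j$, choose $u_j$-units $g_{j1},\ldots,g_{jd}$ whose residues form a transcendence basis over the residue field of $F'$. Write $\eta=h_j\,\beta\wedge\bigwedge_ld\log g_{jl}$. Then $u_j(h_j)=u_j(\eta)-u_j(\beta)$, and
\[
\eta_r=\prod_jp_j(h_j)\cdot\beta\wedge\bigwedge_{j,l}d\log p_j(g_{jl}).
\]
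Now apply \eqref{eq:wedge}.

(2) Let $u':=u|_{F'}$, with uniformizer $\varpi$, and let $B$ be the $r$-fold tensor power of $\OO_u$ over $\OO_{u'}$. It is flat and essentially of finite type over $\OO_{u'}$, and $B[1/\varpi]=F^{\otimes r}$. Its normalization $\bar B\subseteq\Phi$ is finite over $B$. Since $\varpi$ is not a unit, the height one primes of $\bar B$ containing it define a finite nonempty set of valuations $\tilde u$. We scale them to extend $u'$. Each of them dominates every $p_j(\OO_u)$, so $u_j=u$.

By the dimension formula, $\kappa(\tilde u)$ has transcendence degree $rd$ over $\kappa(u')$, so $\tilde u\in\Val(\Phi)$. Moreover, $\kappa(\tilde u)$ is algebraic over the compositum of the $r$ copies of $\kappa(u)$. Hence the residues of the $rd$ elements $p_j(g_{jl})$ are algebraically independent over $\kappa(u')$, and equality holds in (1).

Let $c\in\QQ$ satisfy $c\leq\tilde u(h)$ for all these $\tilde u$. Choose integers $k>0$ and $l$ with $kc=l\,u(\varpi)$. Then $h^k/\varpi^l\in F^{\otimes r}$ lies in $\bar B$. Its image under $\mult$ is therefore integral over $\OO_u$, which means $u(\mult(h))\geq c$. So we may take a $\tilde u$ that minimizes $\tilde u(h)$.
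\end{proof}

The point of the next proposition is that the constant $C$ does not depend on $r$.

\begin{Proposition}\label{prop:generation}
Let $v'$ be a divisorial point of $F'$, let $\psi$ be a big potential on $F$, and let $\mu\in\QQ$. Put $\delta(u):=u(\eta)-u(\beta)-\psi(u)$ and
\[
V:=\{g\in F\mid u(g)+\delta(u)>0\text{ for all $u\in\Val(F)$ trivial on }F'\}.
\]
Assume that $1\in V$, and that $\delta(u)\geq\mu$ whenever $u|_{F'}=v'$. Then there is a constant $C>0$ such that, for every $r\geq1$, the $F'$-span of the $r$-fold products of elements of $V$ contains a finite set $G\subseteq F^\times$ with the following properties:
\begin{enumerate}
\item $u(G)>-r\delta(u)-u(\beta)-C(\ell(u)+u(t))$ for all $u\in\Val(F)$ nontrivial on $F'$;
\item the $\OO_{v'}$-module generated by $G$ contains $t^{\lceil C-r\mu\rceil}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Blow up $\PP^i_R$ inside its special fiber to obtain a model $\sY$ of $F'$ on which $v'$ appears. Choose a very ample divisor $\sH$ on $\sY$ that is the sum of a vertical divisor and a multiple of the pullback of the hyperplane at infinity. Choose $C$ so large that
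\[
i\,u(\sH)\leq C(\ell(u)+u(t))\ \text{ for all }u\in\Val(F),
\qquad C+v'(\beta)+i\,v'(\sH)>0.
\]

The potential $\psi_r:=\sum_jp_j(\psi)$ is big on every factor of $\Phi$. Let $\sZ$ be a disjoint union of adapted models of the factors, with a morphism $\pi\colon\sZ\to\sY$. Put
\[
\sF:=\pi_*\OO_\sZ(K_\sZ+\lceil P_{\psi_r}\rceil).
\]
Theorem~\ref{thm:KV} and the Leray spectral sequence give $H^j(\sY,\sF(m\sH))=0$ for $j>0$ and $m\geq0$. The fibers of $\sY$ over $R$ have dimension $i$. Thus $\sF(i\sH)$ is $0$-regular, and hence globally generated.

We claim that the generic stalk of $\sF$ is $V^{\otimes r}\eta_r$. Take a model of $F$ that is adapted to $\psi$ and maps to $\sY$, and let $W$ be the generic fiber of this map. By the analogue of \eqref{eq:adjoint} over the field $F'$, we have $V\cdot(\eta/\beta)=H^0(W,K_W+\lceil P_\psi|_W\rceil)$. The same description shows that the generic stalk of $\sF$ can be computed on the smooth variety $W^r$. There the divisor of $\psi_r$ has snc support, and its round-up is the sum of the pullbacks of $\lceil P_\psi|_W\rceil$. The claim follows from the K\"unneth formula.

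Let $h_1\eta_r,\ldots,h_s\eta_r$ generate the $R$-module $H^0(\sY,\sF(i\sH))$, so that $h_l\in V^{\otimes r}$. Let $G$ consist of the nonzero elements among the $\mult(h_l)$. By \eqref{eq:adjoint},
\[
\tilde u(h_l)+\tilde u(\eta_r)>\psi_r(\tilde u)-i\,\tilde u(\sH)
\qquad\text{for all }\tilde u\in\Val(\Phi).
\]
Applying this to the valuation provided by Lemma~\ref{lem:power}~(2) gives (1).

Put $k:=\lceil C-r\mu\rceil$. The form $t^k\eta_r$ lies in the generic stalk of $\sF$ because $1\in V$. If $\tilde u|_{F'}=v'$, then Lemma~\ref{lem:power}~(1) gives
\[
\tilde u(t^k\eta_r)-\psi_r(\tilde u)+i\,\tilde u(\sH)\geq k+r\mu+v'(\beta)+i\,v'(\sH)>0.
\]
So $t^k\eta_r$ lies in the stalk of $\sF(i\sH)$ at the center of $v'$. By global generation, $t^k\in\sum_l\OO_{v'}h_l$. Applying $\mult$ gives (2).
\end{proof}

\subsection{An estimate at one point}

\begin{Proposition}\label{prop:onepoint}
Let $\omega$ be normalized, let $S\subseteq\Xdiv$ be finite, and let $v\in\Xdiv$. For every rational $\eps>0$ there is a potential $\phi$ such that $P_{\phi,X}\leq\Delta+(i+1+\eps)H$, $\phi(v)\leq v(\beta)+\eps$, and $\phi(u)\geq u(\beta)-\wt(u)$ for all $u\in S$.
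\end{Proposition}

\begin{proof}
Put $v':=v|_{F'}$. Call a rational number $\lambda\in[0,1]$ \emph{attainable} if for every rational $\eps>0$ there is a potential $\phi$ such that
\begin{enumerate}
\item[(a)] $P_{\phi,X}\leq\Delta+(\lambda(i+1)+\eps)H$;
\item[(b)] $\phi(u)\geq\lambda u(\beta)-\wt(u)-\eps$ for $u\in S$;
\item[(c)] $\phi(u)\leq\lambda v'(\beta)+\eps$ if $u|_{F'}=v'$, and $\phi(u)\leq0$ if $u|_{F'}$ is trivial.
\end{enumerate}
The potential $0$ shows that $0$ is attainable. We will show that if $\lambda$ is attainable, then so is
\[
\lambda':=\frac{1+(q-1)\lambda}{q}.
\]
The iterates tend to $1$, so $1$ is then attainable, and the proposition follows by adding a small constant to $\phi$.

Let $\phi$ satisfy (a)--(c) for $\lambda$ and $\eps$. Write $\omega=\gamma\eta^q$ with $\gamma\in F^\times$, and consider the big potential $\psi(u):=(q-1)\phi(u)-u(\gamma)/q-\eps\ell(u)$. In the notation of Proposition~\ref{prop:generation},
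\begin{equation}\label{eq:delta}
\delta(u)=\wt(u)-u(\beta)-(q-1)\phi(u)+\eps\ell(u).
\end{equation}
By (c), the hypotheses of that proposition hold with $\mu:=-q\lambda'v'(\beta)-(q-1)\eps$. Let $G$ be the set that it gives for $r$, and put $\phi'(u):=u(G)/(rq)$. We check (a)--(c) for $\phi'$ and $\lambda'$. The errors will be $O(1/r)$ plus at most a fixed multiple of $\eps$, which suffices.

\emph{Condition} (c). Property (2) of $G$ gives $\phi'(u)\leq0$ if $u|_{F'}$ is trivial. If $u|_{F'}=v'$, it gives $\phi'(u)\leq\lambda'v'(\beta)+\eps+O(1/r)$.

\emph{Condition} (b). For $u\in S$, property (1), \eqref{eq:delta}, and (b) give
\[
\phi'(u)\geq-\delta(u)/q-O(1/r)\geq\lambda'u(\beta)-\wt(u)-(1+\ell(u))\eps-O(1/r).
\]

\emph{Condition} (a). Let $u=\ord_D$ for a prime divisor $D$ on $X$. Abbreviate $w:=\wt(u)$, $\ell:=\ell(u)$, and $c:=\lambda(i+1)+\eps$. Then $qw$ and $\ell$ are integers, and (a) says that $\phi(u)\geq1-w-c\ell$.

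Suppose first that $u$ is trivial on $F'$. Every component of $H$ maps onto the hyperplane at infinity of $\PP^n$ and so is a pole of $f_1$. Hence $\ell=0$. For $g\in V$ we get $u(g)>-\delta(u)\geq q(1-w)-1$, and so $u(g)\geq q(1-w)$. Therefore $\phi'(u)\geq1-w$.

Suppose next that $u$ is nontrivial on $F'$. The form $\beta$ on $\PP^i_K$ has a pole of order $i+1$ at infinity and no other pole, so $u(\beta)\geq1-(i+1)\ell$. Put $d_r:=\lceil r(i+1+(q-1)c+\eps)+C\rceil$. By property (1),
\begin{align*}
u(G)&>-rw+(r-1)u(\beta)+r(q-1)\phi(u)-(r\eps+C)\ell\\
&\geq rq(1-w)-1-d_r\ell.
\end{align*}
Both ends are integers, so $u(G)\geq rq(1-w)-d_r\ell$.

The two cases together give $P_{\phi',X}\leq\Delta+\frac{d_r}{rq}H$. Finally, $\frac{d_r}{rq}\leq\lambda'(i+1)+\eps+O(1/r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jacobian}}

It remains to find one potential that works for all $v$, with no error in (ii).

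Take a model $\sX$ of $X$ on which $S$ appears, and enlarge $S$ to the set of all components of the special fiber. Choose a very ample divisor $\sH$ such that $K_\sX+(n+1)\sH$ is very ample. Let $\sA$ be an effective member of the latter class without vertical components, and put $A:=H+\sA|_X$. This does not depend on $\omega$, $i$, or $\eps$.

Let $\sD$ be the $\QQ$-divisor on $\sX$ that restricts to $\Delta+(i+1+\eps)H$ on $X$ and satisfies $u(\sD)=\wt(u)-u(\beta)$ for $u\in S$. For sufficiently divisible $k$, let $\mathfrak a_k$ be the base ideal of $|k\sD|$. A potential $u\mapsto u(G)/k$ with $P_\phi\leq\sD$ has $G\subseteq H^0(\sX,k\sD)$. Hence Proposition~\ref{prop:onepoint} gives
\[
\lim_{k\to\infty}v(\mathfrak a_k)/k\leq v(\sD)+v(\beta)\qquad\text{for all }v\in\Xdiv.
\]

Let $\mathfrak b_k:=\mathcal J(\|k\sD\|)$ be the asymptotic multiplier ideal. The subadditivity theorem \cite{DEL} holds on $\sX$ by \cite[Appendix~A]{JM}, and it gives $\mathfrak a_{kl}\subseteq\mathfrak b_k^l$ for all $l$. Therefore
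\[
v(\mathfrak b_k)\leq k\bigl(v(\sD)+v(\beta)\bigr)\qquad\text{for all }v\in\Xdiv.
\]
Nadel vanishing on $\sX$ is a consequence of \cite[Theorem~A]{Mu}; see also \cite[Appendix~B]{BFJ}. It shows that $\OO_\sX(k\sD+\sA)\otimes\mathfrak b_k$ is $0$-regular with respect to $\sH$. So this sheaf is generated by a finite set $G\subseteq F^\times$ of global sections.

Take $k\geq1/\eps$ and put $\phi_i(u):=u(G)/k$. The inclusion $G\subseteq H^0(\sX,k\sD+\sA)$ gives (i) and (iii). For (ii), we have
\[
v(G)=v(\mathfrak b_k)-k\,v(\sD)-v(\sA)\leq k\,v(\beta).
\]
This proves Theorem~\ref{thm:jacobian}. \qed

\section{Pencils on a component of the special fiber}\label{sec:pencils}

Fix $x\in\Xdiv$, and let $e$, $F_e$, $x'$, and $[\,\cdot\,]$ be as in \S\ref{subsec:reduction}. We extend $x'$ and $[\,\cdot\,]$ to the completion $\widehat F_e$.

\subsection{Construction of the pencils}

\begin{Lemma}\label{lem:z}
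There are units $z_1,\ldots,z_n\in\widehat F_e$, algebraic over $F_e$, whose residues $\bar z_1,\ldots,\bar z_n\in\kappa(x')$ are algebraically independent over $\kappa$, and such that
\[
\beta_i=t^{x(\beta_i)}\,dz_1\wedge\cdots\wedge dz_i\qquad(1\leq i\leq n).
\]
\end{Lemma}

\begin{proof}
Let $F^{(i)}$ be the algebraic closure of $K(f_1,\ldots,f_i)$ in $\widehat F_e$, and let $\kappa^{(i)}$ be its residue field. Then $t^{1/e}\in F^{(i)}$, and $\kappa^{(i)}$ has transcendence degree $i$ over $\kappa$. By Hensel's lemma, $\kappa^{(i)}$ is algebraically closed in $\kappa(x')$.

Suppose that $[f_i-c]\in\kappa^{(i-1)}$ for all $c\in F^{(i-1)}$. Then any approximation $c$ of $f_i$ can be improved, so $f_i$ lies in the closure of $F^{(i-1)}$. That closure has residue field $\kappa^{(i-1)}$. This would make $\kappa^{(i)}$ algebraic over $\kappa^{(i-1)}$, which is false.

Hence there is a $c_i\in F^{(i-1)}$ such that the unit $z_i:=t^{-x'(f_i-c_i)}(f_i-c_i)\in F^{(i)}$ has residue transcendental over $\kappa^{(i-1)}$. Since $\beta_{i-1}\wedge dc_i=0$, induction shows that $\beta_i$ is a power of $t^{1/e}$ times $dz_1\wedge\cdots\wedge dz_i$. The latter form has order $0$ by Lemma~\ref{lem:basis}, which determines the power.
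\end{proof}

Let $\sX'$ be a model of $F_e$ on which $x'$ appears as a component $E$. After blowing up, we may assume that lifts of the $\bar z_i$ to $F_e$ define morphisms $\sX'\to\PP^1_R$. Then each $\bar z_i$ is a morphism $E\to\PP^1_\kappa$.

\begin{Definition}\label{def:contains}
A $\QQ$-divisor $Q$ on $E$ \emph{contains the $i$th pencil} if $Q-\bar z_i^*(\infty)$ has nonnegative coefficient along every prime divisor that dominates $(\PP^1)^{i-1}$ under $(\bar z_1,\ldots,\bar z_{i-1})$.
\end{Definition}

\begin{Proposition}\label{prop:pencil}
Let $0\leq j<i\leq n$. Let $\chi$ be a potential on $F$ with $\chi(x)=0$ and
\[
\chi(v)\leq\min\{v(\beta_j)-x(\beta_j),\ v(\beta_i)-x(\beta_i)\}
\qquad\text{for all }v\in\Xdiv.
\]
If $\sX'$ is adapted to $\chi$, then $P_\chi|_E$ contains the $i$th pencil.
\end{Proposition}

\begin{proof}
The restriction is defined because $\chi(x)=0$. Let $\Gamma\subseteq E$ be a prime divisor dominating $(\PP^1)^{i-1}$, and let $c$ be its coefficient in $P_\chi|_E$. Let $g$ be a local equation of a positive multiple of $P_\chi$ at the generic point of $\Gamma$.

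The field $F_e(z_1,\ldots,z_n)\subseteq\widehat F_e$ has the same value group and residue field as $F_e$. Choose a model of it over $\sX'$ on which $x'$ appears as a component $\tilde E$, and on which the divisors of $t,g,z_1,\ldots,z_n$ together have snc support. Then $\tilde E\to E$ is birational. Let $p$ be the generic point of the strict transform of $\Gamma$.

The local ring of the model at $p$ has parameters $T_0,T_1$, with $T_0$ defining $\tilde E$, in which all these functions are units times monomials. Since $t^{1/e}$ vanishes to order one along $\tilde E$, each $h\in\{g,z_1,\ldots,z_n\}$ has the form
\[
h=(\text{unit})\cdot t^{x'(h)}\,T_1^{\ord_\Gamma[h]}.
\]
For a small rational $s>0$, let $v$ be the monomial valuation at $p$ with $v(t)=1$ and $v(T_1)=s$. It restricts to a point of $\Xdiv$, and
\[
\chi(v)=-sc,\qquad v(z_l)=s\ord_\Gamma(\bar z_l).
\]

Since $\Gamma$ dominates $(\PP^1)^{i-1}$, the functions $z_1,\ldots,z_{i-1}$ are units at $p$ with algebraically independent residues in $\kappa(p)$. By Lemmas~\ref{lem:basis} and~\ref{lem:z}, $v(\beta_j)=x(\beta_j)$. The hypothesis on $\chi$ gives $c\geq0$.

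Now suppose that $\ord_\Gamma(\bar z_i)<0$. Choose integers $k>0$ and $l$ with $v(z_i^kt^l)=0$. This element is a unit times a nonconstant Laurent monomial in $T_0,T_1$, so its residue is transcendental over $\kappa(p)$. By Lemma~\ref{lem:basis}, $d\log z_1\wedge\cdots\wedge d\log z_i$ has order $0$ at $v$. Therefore $v(\beta_i)-x(\beta_i)=s\ord_\Gamma(\bar z_i)$, and the hypothesis gives $c\geq-\ord_\Gamma(\bar z_i)$.
\end{proof}

\subsection{Adjoint systems from a tower of pencils}

\begin{Lemma}\label{lem:flag}
Let $Q,Q_0,Q_1,\ldots,Q_n$ be nef $\QQ$-divisors on $E$. Assume that $Q$ is big and that $Q_i$ contains the $i$th pencil for $1\leq i\leq n$. Put $D:=Q+\sum_{i=0}^nQ_i$.
\begin{enumerate}
\item The linear system $|K_E+\lceil D\rceil|$ is nonempty.
\item If $Q_0\geq Q_i$ for all $i$, then it defines a birational map onto its image.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may extend scalars to an algebraic closure of $\kappa$; it does no harm if $E$ becomes disconnected. Write $Q\sim_\QQ(n+1)A+B$ with $A$ an ample and $B$ an effective $\QQ$-divisor. Put $B_i:=Q_i-\bar z_i^*(\infty)$. For $c\in\mathbb A^n$, let $W_i(c)\subseteq E$ be defined by $\bar z_1=c_1,\ldots,\bar z_i=c_i$. There is a dense open set $U\subseteq\mathbb A^n$ such that for $c\in U$ and all $i$:
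\begin{itemize}
\item $W_i(c)$ is smooth of pure codimension $i$;
\item $B_i$ restricts to an effective $\QQ$-divisor on $W_{i-1}(c)$;
\item the finite set $W_n(c)$ avoids the supports of $B$, $B_i$, $Q_0-Q_i$, and $\lceil D\rceil-D$.
\end{itemize}

Take $c,c'\in U$, with $c=c'$ in case (1), and put $W_i:=W_i(c)\cup W_i(c')$. We will show that sections of $K_E+\lceil D\rceil$ take arbitrarily prescribed values on $W_n$. This gives (1). In case (2) it shows that any two points over $U$ are separated, which gives birationality in characteristic zero.

If $c\neq c'$, let $j$ be the first index with $c_j\neq c'_j$, and put $Q'_j:=Q_j+Q_0$, so that $Q'_j\geq2Q_j$. In all other cases put $Q'_i:=Q_i$. Then, for every $i$,
\[
Q'_i|_{W_{i-1}}\sim_\QQ W_i+(\text{an effective $\QQ$-divisor avoiding }W_n).
\]
Indeed, on each component of $W_{i-1}$, the divisor $W_i$ consists of two fibers of $\bar z_i$ if $i=j$ and of one fiber otherwise. Since $Q'_i+A$ is ample, Serre vanishing gives an effective $D_i\sim_\QQ Q'_i+A$ on $E$ whose restriction to $W_{i-1}$ is defined and equals $W_i$ near $W_n$.

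Put $\Xi:=\sum_iD_i$, and let $I$ be the ideal of $W_n$. We claim that the pair $(W_i,\sum_{l>i}D_l|_{W_i})$ is log canonical near $W_n$, and that adding $I^\delta$ for any $\delta>0$ makes it non-log-canonical at every point of $W_n$. For $i=n-1$ the pair is, near $W_n$, a curve with reduced points. The step from $i$ to $i-1$ is adjunction and inversion of adjunction \cite{Ka} for the smooth divisor $W_i\subseteq W_{i-1}$. So the claim holds for $(E,\Xi)$.

Take rational numbers $0<\eps\ll\delta\ll1$ and put $\Xi':=(1-\eps)\Xi+B+\lceil D\rceil-D$. Near $W_n$, the zero locus of the multiplier ideal $\mathcal J:=\mathcal J((E,\Xi');I^\delta)$ is exactly $W_n$. The class $\lceil D\rceil-\Xi'$ is the sum of $A$ and a nef class. As $\delta$ is small, Nadel vanishing \cite[\S9.4]{La} gives $H^1(E,\OO_E(K_E+\lceil D\rceil)\otimes\mathcal J)=0$. This yields the required sections.
\end{proof}

\section{Proof of the injectivity and the unimodularity}\label{sec:proof}

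In this section, we prove Theorem~\ref{thm:div}. Put $S:=\{x,y\}$ for (1) and $S:=\{x\}$ for (2).

\subsection{Lifting sections}\label{subsec:lift}

Fix a nonzero $\eta\in\Omega^n_{F/K}$ and take $K_X=\zero(\eta)$. Put $D_M:=(a-1)K_X+bH+N$. We identify $H^0(X,M)$ with the space of top forms $\sigma$ of $F$ such that
\begin{equation}\label{eq:sections}
\ord_D(\sigma)>-\ord_D(D_M)\qquad\text{for all prime divisors }D\subseteq X.
\end{equation}
Let $A$ be as in Theorem~\ref{thm:jacobian}. Choose a rational $\eps>0$ such that
\[
(b-b(n)+1)H+N-(n+1)\eps A
\]
is ample. Let $\rho$ be a potential attached to this divisor and to $S$ by Lemma~\ref{lem:ample}. The choices made so far are symmetric in $x$ and $y$.

Next, choose a normalized $\omega=\gamma\eta^q$ with $\wt(x)=0$. Let $\phi_0,\ldots,\phi_n$ be as in Theorem~\ref{thm:jacobian}, and put $\tilde\phi_i:=\phi_i-x(\beta_i)$, so that $\tilde\phi_i(x)=0$. Suppose that we are given indices $0\leq j(i)<i$ for $1\leq i\leq n$ and a nonempty set $J\subseteq\{0,\ldots,n\}$; they will be specified below. Define
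\[
\chi_0:=\min_{j\in J}\tilde\phi_j,\qquad
\chi_i:=\min\{\tilde\phi_{j(i)},\tilde\phi_i\}\quad(1\leq i\leq n),
\]
and
\begin{equation}\label{eq:psi}
\psi(u):=\sum_{i=0}^n\chi_i(u)+\rho(u)+\frac{a-1}{q}\,u(\gamma)+c\,u(t),
\end{equation}
where $c\in\QQ$ is chosen so that $\psi(x)=0$. This is a big potential. We have
\[
(n+1)+\sum_{i=1}^n(i+1)=b(n)-1,\qquad \tfrac1q\zero(\gamma)=\Delta-K_X.
\]
Hence Theorem~\ref{thm:jacobian}~(i) gives
\begin{equation}\label{eq:trace}
P_{\psi,X}\leq(n+1)\Delta+bH+N-(a-1)(\Delta-K_X)\leq D_M.
\end{equation}

Take a model $\sX'$ of $F_e$ as in Section~\ref{sec:pencils}, adapted to all these potentials. We also require that all extensions of the points of $S$ appear on $\sX'$, and that its generic fiber dominate $X\otimes_KK(t^{1/e})$. Put $Q_i:=P_{\chi_i}|_E$. These divisors are nef. For $i\geq1$, the divisor $Q_i$ contains the $i$th pencil, by Theorem~\ref{thm:jacobian}~(ii) and Proposition~\ref{prop:pencil}.

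The divisor $Q:=P_\psi|_E-\sum_{i=0}^nQ_i$ lies in the class of $P_\rho|_E$. By Lemma~\ref{lem:ample}, this is the pullback of an ample class under a generically finite morphism, so $Q$ is nef and big. Thus Lemma~\ref{lem:flag} applies to $P_\psi|_E$. By Theorem~\ref{thm:KV}, the restriction map
\begin{equation}\label{eq:restriction}
H^0(\sX',K_{\sX'}+E+\lceil P_\psi\rceil)\to H^0(E,K_E+\lceil P_\psi|_E\rceil)
\end{equation}
is surjective.

We now descend from $F_e$ to $F$. An element $\theta$ of the left-hand side of \eqref{eq:restriction} is a top form of $F_e$. It satisfies $x'(\theta)\geq0$, and $\ord_{E'}(\theta)>\psi(\ord_{E'})$ for all prime divisors $E'\neq E$ of $\sX'$. Its restriction to $E$ is nonzero exactly when $x'(\theta)=0$. Write
\[
\theta=\sum_{l=0}^{e-1}t^{l/e}\theta_l,\qquad
\theta_l=\tfrac1e\operatorname{Tr}_{F_e/F}(t^{-l/e}\theta)\in\Omega^n_{F/K}.
\]
For $u\in\Val(F)$, the number $u(\theta_l)+\frac le u(t)$ is at least the minimum of $u'(\theta)$ over the extensions $u'$ of $u$. Together with \eqref{eq:sections} and \eqref{eq:trace}, this gives
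\begin{equation}\label{eq:descent}
\theta_l\in H^0(X,M),\qquad x(\theta_l)+\frac le\geq0,\qquad y(\theta_l)+\frac le>\psi(y),
\end{equation}
where the last inequality applies in case (1).

\subsection{Proof of Theorem~\ref{thm:div}~(1)}

Put
\[
d_i:=y(\beta_i)-x(\beta_i),\qquad m_i:=\max\{d_0,\ldots,d_i\},
\]
so that $d_0=m_0=0$. Choose $j(i)<i$ with $d_{j(i)}=m_{i-1}$, and let $J$ consist of one index $j$ with $d_j=m_n$. Theorem~\ref{thm:jacobian}~(iii) gives $\tilde\phi_i(y)+\wt(y)\geq d_i$. Hence $\chi_0(y)+\wt(y)\geq m_n$, and for $i\geq1$,
\[
\chi_i(y)+\wt(y)\geq\min\{m_{i-1},d_i\}=d_i+m_{i-1}-m_i.
\]
The sum telescopes:
\begin{equation}\label{eq:telescope}
\sum_{i=0}^n\chi_i(y)\geq\sum_{i=1}^nd_i-(n+1)\wt(y).
\end{equation}

Consider the function
\[
\Theta(v):=\sum_{i=1}^nv(\beta_i)+\rho(v)-(a-1)v(\eta)
\]
on $\Xdiv$, which does not depend on $\omega$. We have $v(\gamma)/q=\wt(v)-v(\eta)$, as well as $\wt(x)=0$ and $\wt(y)\geq0$. So \eqref{eq:psi} and \eqref{eq:telescope} give
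\[
\psi(y)=\psi(y)-\psi(x)\geq\Theta(y)-\Theta(x)+(a-n-2)\wt(y)\geq\Theta(y)-\Theta(x).
\]

By Lemma~\ref{lem:flag}~(1) and \eqref{eq:restriction}, there is a $\theta$ with $x'(\theta)=0$. Then $x(\theta_l)+l/e=0$ for some $l$. By \eqref{eq:descent}, the section $\sigma:=\theta_l$ satisfies
\[
y(\sigma)-x(\sigma)>\Theta(y)-\Theta(x).
\]
Now exchange the roles of $x$ and $y$, keeping $\eta$ and $\rho$ and hence $\Theta$. We obtain a nonzero section $\sigma'$ with
\[
y(\sigma')-x(\sigma')<\Theta(y)-\Theta(x).
\]
Therefore $y(\sigma/\sigma')>x(\sigma/\sigma')$. \qed

\subsection{Proof of Theorem~\ref{thm:div}~(2)}

Take $j(i):=0$ and $J:=\{0,\ldots,n\}$. Then $\chi_0\leq\chi_i$, and so $Q_0\geq Q_i$, for all $i$. By Lemma~\ref{lem:flag}~(2), the ratios of elements of the right-hand side of \eqref{eq:restriction} generate $\kappa(E)=\kappa(x')$ over $\kappa$.

Each nonzero ratio is the residue of $\theta/\theta'$ for lifts $\theta,\theta'$ of order $0$ at $x'$. Fix a nonzero $\sigma_0\in H^0(X,M)$; one exists by \eqref{eq:descent}. Divide both lifts by $t^{-x(\sigma_0)}\sigma_0$. By \eqref{eq:descent}, the residue of the first quotient is the sum of the $[\theta_l/\sigma_0]$ over those $l$ with $x(\theta_l)+l/e=0$, and likewise for the second. So the ratio lies in the field generated by the elements $[\sigma/\sigma_0]$. \qed

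\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Lower bounds}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:intro:lower}. Here $K=\kappa(\!(t)\!)$. For $r\geq3$, let $\mathfrak A_r\subseteq\mathfrak S_r$ be the alternating and symmetric groups. We will use the following observation.
\begin{equation}\label{eq:repeat}
\text{If $\nu\in\ZZ_{\geq0}^r$ and $|\nu|<\tbinom r2$, then $\nu$ is fixed by a transposition.}
\end{equation}

\begin{Lemma}\label{lem:essential}
Let $Y$ be a smooth $\kappa$-variety. Let $g_0,g_1$ be sections of a line bundle such that $\zero(g_0g_1)$ is reduced with normal crossings and $\zero(g_1)$ is smooth. Assume that $\sX:=\{g_0=tg_1\}\subseteq Y_R$ is projective over $R$, that its generic fiber $X$ is geometrically connected, and that $\omega_{\sX/R}$ is globally generated. Then $X$ is smooth. Moreover, $\Sk(X)$ contains the image of every divisorial point that is monomial at the generic point of a stratum of $\zero(g_0)$, on an \'etale cover where this divisor is snc.
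\end{Lemma}

\begin{proof}
\'Etale locally along the special fiber, $\sX$ is given in suitable coordinates by $T_1\cdots T_k=t$ or by $T_1\cdots T_k=tT_0$. Since $\sX$ is proper, $X$ is smooth. In such a chart, $\omega_{\sX/R}$ is generated by the wedge product of $d\log T_2,\ldots,d\log T_k$ and the differentials of the coordinates other than $T_1,\ldots,T_k$. This generator has order at least $0$ at all divisorial points centered in the chart, and order $0$ at the monomial ones. So a global section of $\omega_{\sX/R}$ that does not vanish on the stratum has its minimal order at these monomial points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro:lower}~(1) and (2)}

Let $\tilde B\to B$ be a connected \'etale Galois cover with group $\mathfrak A_r$, chosen as follows. For (1), take $r=n+2$ and $B=\Spec\QQ$; such a cover exists by a theorem of Hilbert. For (2), take $r=n+1$ and let $B$ be a complex curve of genus two; such a cover exists because $\mathfrak A_r$ has two generators.

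Let $\mathfrak A_r$ permute the homogeneous coordinates $T_1,\ldots,T_r$, and put $Y:=(\tilde B\times\PP^{r-1})/\mathfrak A_r$. The line bundle $\OO(1)$ and the section $T_1\cdots T_r$ of $\OO(r)$ descend to $Y$. Choose a very ample line bundle $A$ on $B$, trivial in case (1), such that $\OO(1)\otimes A$ is very ample. For general sections $h$ of $A^r$ and $g$ of $(\OO(1)\otimes A)^r$, put
\[
X':=\{hT_1\cdots T_r=tg\}\subseteq Y_K.
\]

In case (1) we have $Y\cong\PP^{n+1}_\QQ$, and $X:=X'$ is a Calabi--Yau hypersurface. In case (2), let $X$ be the double cover $\{z^2=g'\}$ of $X'$, where $g'$ is a general section of $(\OO(1)\otimes A)^2$ on $Y$. Then $\dim X=n$, and $\omega_X$ is the pullback of $\OO(1)\otimes\omega_B\otimes A^{r+1}$, so it is ample and basepoint free. By Bertini's theorem, Lemma~\ref{lem:essential} applies, on $Y$ in case (1) and on its double cover in case (2).

Let $\tilde X'$ be the pullback of $X'$ to $\tilde B$. Let $\alpha\in\QQ^r_{\geq0}$ have distinct entries with sum $1$, one of which, say $\alpha_i$, is zero. At the generic point of the stratum $\{T_j=0\text{ for }j\neq i\}$, the element $t$ is a unit times $\prod_{j\neq i}(T_j/T_i)$. Let $v_\alpha$ be the monomial point of $\tilde X'$ with $v_\alpha(T_j/T_i)=\alpha_j$. For a section $\sigma$ of $\OO(m)$ on the generic fiber of $\tilde X'\to\tilde B_K$, put $v_\alpha(\sigma):=v_\alpha(\sigma/T_i^m)$.

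\begin{Lemma}\label{lem:symmetric}
If $m<\binom r2$ and $\sigma\neq0$ is $\mathfrak A_r$-invariant, then $v_{s\alpha}(\sigma)$ does not depend on $s\in\mathfrak S_r$.
\end{Lemma}

\begin{proof}
The monomials of degree $m$ that are not divisible by $T_1\cdots T_r$ span the sections of $\OO(m)$, because they do so modulo $t$. So we can write $\sigma=\sum c_\nu T^\nu$, where each $\nu$ has a zero entry and each $c_\nu$ is a nonzero rational function on $\tilde B_K$. Let $k_\nu$ be the $t$-adic order of $c_\nu$, and put
\[
\mu:=\min_{\nu,\ s\in\mathfrak S_r}\bigl(k_\nu+\langle s\alpha,\nu\rangle\bigr).
\]
By \eqref{eq:repeat}, each of the two cosets of $\mathfrak A_r$ contains an $s$ at which this minimum is attained. Since $v_{s\alpha}(\sigma)$ is constant on each coset, it suffices to show that $v_{s\alpha}(\sigma)=\mu$ for such an $s$.

Let $i$ and $l$ be the positions of the zero entry and of the largest entry of $s\alpha$. Suppose that $k_\nu+\langle s\alpha,\nu\rangle=\mu$. Then $\nu_l=0$. Otherwise, exchanging $l$ with a position where $\nu$ vanishes would give a value below $\mu$. The term $c_\nu T^\nu/T_i^m$ is a unit times the monomial in the $T_j/T_i$ with exponents $(\nu_j+k_\nu)_{j\neq i}$. As $\nu_l=0$, these exponents determine $k_\nu$ and then $\nu$. Hence the terms of value $\mu$ do not cancel.
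\end{proof}

Let $s$ be odd. The points $v_\alpha$ and $v_{s\alpha}$ are not conjugate under $\mathfrak A_r$, so they have distinct images in $X'$. In case (1), these images lie in $\Sk(X)$ by Lemma~\ref{lem:essential}. By Lemma~\ref{lem:symmetric}, no sections of $\OO(m)$ with $m<\binom{n+2}2$ separate them. This proves (1).

In case (2), trivialize $A$ and $\omega_B$ at the generic point of $B$. The residue field of $v_\alpha$ is purely transcendental over $\CC(\tilde B)$. The residue of $g'/T_i^2$ lies in $\CC(\tilde B)$, and it is not a square because $g'$ has a simple zero on the stratum. Thus $v_\alpha$ extends uniquely to the double cover, and the extension satisfies
\[
v_\alpha(\sigma'+z\sigma'')=\min\{v_\alpha(\sigma'),v_\alpha(\sigma'')\}.
\]
The same holds for $v_{s\alpha}$. Every section of $mK_X$ has the form $\sigma'+z\sigma''$, with $\sigma'$ and $\sigma''$ invariant of degrees $m$ and $m-1$. By Lemmas~\ref{lem:essential} and~\ref{lem:symmetric}, we obtain two distinct points of $\Sk(X)$ that no sections of $mK_X$ with $m<\binom{n+1}2$ separate. This proves (2). \qed

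\subsection{Proof of Theorem~\ref{thm:intro:lower}~(3)}

We place the alternating monodromy along a curve whose normal bundle is so positive that $bL$ has no effect.

Take an $\mathfrak A_n$-cover $\tilde B\to B$ of complex curves as above. Put $W:=B\times\PP^{n-1}$ and $\tilde W:=\tilde B\times\PP^{n-1}$. Fix a very ample divisor $H$ on $W$, and let $d$ be a large integer. We require in particular that $dH-aK_W-bH$ be ample and that $K_W+(n-1)dH$ be very ample.

The $\mathfrak A_n$-equivariant tuples $(h_1,\ldots,h_n)$ of sections of $dH$ on $\tilde W$ with $\sum h_j=0$ are the sections of a vector bundle of rank $n-1$ on $W$. For large $d$ this bundle is globally generated. Choose a general such tuple. Its zero locus $\tilde Z\subseteq\tilde W$ is a smooth curve, and it is connected because it is a complete intersection of ample divisors.

Let $Y$ and $\tilde Y$ be the total spaces of $\OO(dH)$ over $W$ and $\tilde W$, with tautological section $z$. Put $T_j:=z+h_j$ and $\Pi:=T_1\cdots T_n$. Then $\Pi$ descends to $Y$ and is monic of degree $n$ in $z$. For a general $g\in H^0(W,ndH)$, put
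\[
X:=\{\Pi=tg\}\subseteq Y_K.
\]
This is a finite cover of $W_K$. The direct image of its structure sheaf is $\bigoplus_{l<n}\OO(-ldH)$, so it is geometrically connected. Let $L$ be the pullback of $H$. The divisor $K_X$ is the pullback of $K_W+(n-1)dH$. So both $K_X$ and $L$ are ample and basepoint free.

By Bertini's theorem, Lemma~\ref{lem:essential} applies. We identify $\tilde Z$ with the stratum $\{T_1=\cdots=T_n=0\}$ of $\tilde Y$. For $\alpha\in\QQ_{>0}^n$ with $\sum\alpha_j=1$, the monomial point $v_\alpha$ along $\tilde Z$ maps into $\Sk(X)$.

Put $m:=a(n-1)$, so that $m<\binom n2$, and put $M_W:=aK_W+(md+b)H$. Then
\[
H^0(X,aK_X+bL)=U\otimes_\CC K,\qquad
U:=\bigoplus_{l=0}^{n-1}z^lH^0(W,M_W-ldH)\subseteq H^0(Y,M_W).
\]
Suppose that a nonzero element of $U$ vanishes to order exactly $k$ along $\tilde Z$. The conormal bundle of $\tilde Z$ in $\tilde Y$ is $\OO(-dH)^{\oplus n}$. So the coefficients of the initial form, as a polynomial in the $T_j$, are sections of $(M_W-kdH)|_{\tilde Z}$. This divisor has negative degree for $k>m$. Hence $k\leq m$. Note also that the initial form has degree less than $n$ in $z$.

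Now let $\sigma=\sum_jt^j\sigma_j$, with $\sigma_j\in U$, be a nonzero section of $aK_X+bL$. In the completed local ring at the generic point of $\tilde Z$ we have $t=\Pi/g$. We claim that the initial form of $\sigma$ there is
\[
\operatorname{in}(\sigma)=\sum_j(\Pi/g)^j\operatorname{in}(\sigma_j),
\]
where the sum runs over those $j$ that minimize $nj+\deg\operatorname{in}(\sigma_j)$. Indeed, this sum is nonzero, by the uniqueness of $\Pi$-adic expansions of polynomials in $z$.

Thus every exponent occurring in $\operatorname{in}(\sigma)$ has the form $\nu+(j,\ldots,j)$ with $\nu\in\ZZ^n_{\geq0}$ and $|\nu|\leq m$. By \eqref{eq:repeat}, it is fixed by a transposition. The set of these exponents is stable under $\mathfrak A_n$, because $\sigma$ is invariant and $\tilde Z$ is irreducible. It is therefore stable under $\mathfrak S_n$.

For $\alpha$ close to $(1/n,\ldots,1/n)$, the value $v_\alpha(\sigma)$ is computed by $\operatorname{in}(\sigma)$, and so it is a symmetric function of $\alpha$. Given finitely many sections, choose an $\alpha$ with distinct entries that is close enough for all of them, and let $s$ be an odd permutation. Then $v_\alpha$ and $v_{s\alpha}$ give distinct points of $\Sk(X)$ with the same image under \eqref{eq:trop}. This proves (3). \qed

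\end{document}
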